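# A tropical Milnor–Thom theorem and the maximal genus of tropical curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the largest total Betti number of a tropical variety of dimension $m$, codimension $k$ and degree $d\ge m+2$ is $k^md^{m+1}$, up to factors depending only on $m$. No smoothness or realisability is assumed. For curves of degree $d$ in $\mathbb R^n$ we determine the maximal genus asymptotically, uniformly in $n$. We determine it exactly when $n=3$, and for all $n$ when edges are counted with their weights.

## 1. Introduction

A *tropical variety* in $\mathbb R^n$ is a finite, pure-dimensional, balanced rational polyhedral complex with positive integer weights. A tropical variety in $\mathbb TP^n$ is a union of closures of tropical varieties lying in the strata of $\mathbb TP^n$, and its degree is the sum of their degrees. Let $B_j(m,k,d)$ be the supremum of the $j$-th Betti number, over a fixed field, of the varieties of dimension $m$ and degree $d$ in $\mathbb TP^{m+k}$.

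Bertrand, Brugallé and López de Medrano [BBL] discovered that these numbers can be unbounded in $k$, unlike their classical counterparts. They posed two problems: estimate $B_j(m,k,d)$, and find the maximal genus $b_1(C)$ of a tropical curve $C$ of degree $d$ in $\mathbb R^n$.

Put $g_0=\binom{d-1}{2}$. The best previous results known to me are the following.

* $B_j(m,k,d)$ is finite, and $B_m(m,k,d)\ge k\binom{d-1}{m+1}$ [BBL]. In particular, there are curves of genus $(n-1)g_0$ in $\mathbb R^n$.
* A curve of degree $d$ in $\mathbb R^n$ has at most $2(n-1)^2d^2$ vertices (T. Y. Yu [Y]).
* A curve in $\mathbb R^3$ that lies in a tropical plane and has $4d$ unbounded edges has genus at most $2g_0$ [BBL].

For $d=1$, face numbers are the subject of Speyer's $f$-vector conjecture [S, BF]. For prevarieties, Betti numbers are bounded in terms of defining equations in [GV].

**Theorem A.** *Let $m,k,d\ge1$.*

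**(a)** *Every tropical variety of dimension $m$ and degree $d$ in $\mathbb R^{m+k}$ has a canonical polyhedral structure with at most $(6m^2)^jk^md^{m+1}$ cells of dimension $j$. Moreover,*
$$B_j(m,k,d)\le(6m^2)^j\,k^md^{m+1}.$$

**(b)** $\displaystyle B_m(m,k,d)\ge\frac1{m+1}\binom{m+k}{m}\binom{d-1}{m+1}.$

**(c)** *If $1\le j\le m$, $d\ge2\cdot3^m$ and $a=\lfloor k/m\rfloor\ge2$, then*
$$B_j(m,k,d)\ge a^{j-1}\big((a-1)^{m-j+1}-1\big).$$

For fixed $m$, the maximal top and total Betti numbers are therefore both $\Theta(k^md^{m+1})$, **uniformly in $k\ge1$ and $d\ge m+2$**. For fixed large $d$, every $B_j$ with $1\le j\le m$ grows like $k^m$.

For a curve, vertices are the points of valence at least three. Define the *weighted genus*
$$\tilde g(C)=b_1(C)+\sum_{e\text{ bounded}}(w_e-1).$$
It counts an edge of weight $w_e$ as $w_e$ parallel edges.

**Theorem B.** *Consider tropical curves $C$ of degree $d$ in $\mathbb R^n$, with $n\ge2$.*

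**(a)** *Each has at most $(n-1)d^2$ vertices. The maximum of $\tilde g(C)$ is exactly*
$$(n-1)g_0+(n-2)(d-1).$$

**(b)** *For $n=3$, the maximum of $b_1(C)$ is exactly $(d-1)(d-2)$.*

**(c)** *If some coordinate function is constant on no circuit of $C$, then $b_1(C)\le(n-1)g_0$.*

By (a), for $d\ge3$ the curves of [BBL] have maximal genus up to a factor $1+\frac2{d-2}$, in every dimension. I do not determine the exact maximum of $b_1$ for $n\ge4$, nor the growth in $d$ of the individual $B_j$ with $0<j<m$.

**Method.** We use the Chow hypersurface that Fink [F] attaches to a tropical variety. It has degree $kd$ and contains the variety as a subcomplex. (For realisable varieties, compare the Chow complex in [K].) Bézout's inequality then bounds the number of vertices. The main difficulty is to bound the other cells without losing factors of $k$, and Proposition 4.1 does this. For curves we use the Minkowski difference of the curve with itself. A related construction for linear spaces underlies [BF].

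## 2. Preliminaries

We use the max convention and identify $\mathbb R^n$ with $E=\mathbb R^{n+1}/\mathbb R\mathbf 1$ by setting $x_0=0$. A *polynomial* is a finite maximum of affine functions with integer slopes, and $V(f)$ is the hypersurface of $f$. We write $|X|$ for the support of a tropical cycle and $X_x$ for its star at $x$. The positively homogeneous polynomial describing $f-f(x)$ near $x$ is $f_x$. The notation $X\le Y$ means that $Y-X$ has nonnegative weights.

Let $\alpha=\max_ix_i-x_0$. The facets of the standard linear space $L_r=\alpha^{n-r}\cdot E$ are spanned by $r$ of the vectors $-e_0,\dots,-e_n$. The degree of an $m$-cycle $X$ is the total weight of $\alpha^m\cdot X$.

Let $X\boxplus Y$ and $X\boxminus Y$ be the push-forwards of $X\times Y$ under $(p,q)\mapsto p+q$ and $(p,q)\mapsto p-q$. As usual, a push-forward discards the cells whose dimension drops. For $\emptyset\neq S\subset\{0,\dots,n\}$, let $\pi_S:E\to E^S=\mathbb R^S/\mathbb R\mathbf 1$ be the coordinate projection, and put $X^S=\pi_{S*}X$.

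We use the following standard facts [AR, AHR, JY].

**(T1)** The product $f\cdot X=V(f)\cdot X$ is effective if $X$ is. It commutes with taking stars and satisfies the projection formula. Every effective cycle of codimension one is $V(f)$ for some polynomial $f$. If $f$ is affine on the cells of $X$, and $x$ is interior to a cell $\tau$ of codimension one in $X$, then the weight of $\tau$ in $f\cdot X$ is
$$\sum_{\sigma\supset\tau}w(\sigma)f_x(u_{\sigma/\tau})-f_x\Big(\sum_{\sigma\supset\tau}w(\sigma)u_{\sigma/\tau}\Big),$$
where the $u_{\sigma/\tau}$ are primitive normal vectors.

**(T2)** For cycles of complementary dimensions, $A\boxminus B=\deg(A\cdot B)\,E$.

**(T3)** For an effective $m$-cycle $X$, the number $\deg(f_1\cdots f_m\cdot X)$ depends only on the recession fan of $X$ and the Newton polytopes of the $f_i$. It is monotone in these polytopes. In particular, Bézout's inequality holds: $\deg(f\cdot X)\le\deg V(f)\deg X$.

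It follows that $\deg(X\boxminus Y)$ depends only on the two recession fans. For effective $X$ we also have
$$\deg X^S\le\deg X,\qquad \deg X_x\le\deg X.\tag{1}$$
The first inequality follows from monotonicity and the projection formula. For the second, centre $\alpha$ at $x$. Projecting onto a coordinate space of the same dimension shows that a nonzero effective cycle has degree at least $1$.

If $X,Y$ are effective and $(p_i,q_i)$ are distinct pairs with $p_i-q_i=x$, then
$$\sum_iX_{p_i}\boxminus Y_{q_i}\le(X\boxminus Y)_x.\tag{2}$$
Indeed, a cell of $X\times Y$ that survives the push-forward contains at most one of these pairs.

For an effective fan $Y\neq0$, let $\operatorname{lin}Y$ be the intersection of the linear spans of its facets.

**Lemma 2.1.** *(a) $Y$ is invariant under translation by $\operatorname{lin}Y$.*

*(b) Let $Z$ be a variety in $E^U$, let $b\in U$, and let $x\in|Z|$. Then either $x+\mathbb Re_b\subset|Z|$ or $\pi_{U\setminus b}(x)\in|Z^{U\setminus b}|$.*

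*Proof.* (a) Let $u\in\operatorname{lin}Y$, and let $V$ be the span of a facet. Consider a generic line of direction $u$ in $V$. If it crosses a cell $\tau$ of codimension one in $Y$, every facet adjacent to $\tau$ spans $\operatorname{span}\tau+\mathbb Ru=V$. By balancing, the weight does not change at the crossing.

(b) If the line is not contained in $|Z|$, its intersection with $|Z|$ has a boundary point $x'$. By (a), some facet through $x'$ is not parallel to $e_b$. This facet survives the projection, and $x'$ has the same image as $x$. ∎

## 3. The Chow polynomial

Let $X$ be a variety of codimension $k\ge1$. Following [F], define a polynomial $\varphi_X$, up to an affine function, by
$$V(\varphi_X)=X\boxminus L_{k-1}.$$
For a fan we take $\varphi_X$ homogeneous. For a homogeneous polynomial $f$, put $\operatorname{lin}f=\{u:f(u)+f(-u)=0\}$. This is the space of vectors that are constant on the Newton polytope of $f$.

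**Lemma 3.1.**

1. *For every tropical curve $\Gamma$, $\deg(\varphi_X\cdot\Gamma)=\deg(X\boxminus\Gamma)$.*
2. $\deg V(\varphi_X)=k\deg X$.
3. *For a fan variety $Y$, $\operatorname{lin}\varphi_Y=\operatorname{lin}Y$.*
4. *For $x\in|X|$, the function $(\varphi_X)_x-\varphi_{X_x}$ is convex.*
5. *$X$ is a weighted subcomplex of the subdivision of $E$ into the domains of linearity of $\varphi_X$ and their faces.*

*Proof.* 1. By (T2), both sides equal the weight of the top-dimensional cycle $X\boxminus L_{k-1}\boxminus\Gamma$.

2. Each facet of $L_k$ is the sum of a facet of $L_{k-1}$ and a ray of $L_1$ in exactly $k$ ways. Hence $L_{k-1}\boxplus L_1=kL_k$. Thus $V(\varphi_X)\boxminus L_1=k\,X\boxminus L_k$, and (T2) applies.

3. For a primitive vector $u$, part 1 gives $\varphi_Y(u)+\varphi_Y(-u)=\deg(Y\boxminus\mathbb Ru)$. This vanishes exactly when every facet of $Y$ is parallel to $u$.

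4. Apply (2) to the pair $(x,0)$. It gives $V(\varphi_{X_x})\le V(\varphi_X)_x$.

5. Let $x\in|X|$ lie in the relative interior of a cell $\tau$ of the subdivision. The direction space of $\tau$ is $\operatorname{lin}(\varphi_X)_x$. By parts 3 and 4, it is contained in $\operatorname{lin}X_x$. By Lemma 2.1(a), $X$ is invariant along $\tau$ near $x$. So $|X|$ meets the relative interior of $\tau$ in an open and closed set. The same invariance shows that the weights are constant on facets. ∎

## 4. A local inequality independent of the ambient dimension

A list of lattice vectors $u_1,\dots,u_s$ with sum zero, repetitions allowed, defines a fan curve $\Gamma$. Each nonzero $u_i$ contributes its ray, weighted by the divisibility of $u_i$. For a homogeneous polynomial $f$ we have $\deg(f\cdot\Gamma)=\sum_if(u_i)$.

**Proposition 4.1.** *Let $Y$ be a fan variety of dimension $m\ge1$ and positive codimension, and suppose that all $u_i$ lie in $|Y|$. Then*
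$$\#\{i:u_i\notin\operatorname{lin}Y\}\le4m^2\deg(Y\boxminus\Gamma).$$

We need three lemmas.

**Lemma 4.2.** *For a homogeneous polynomial $f$ and a subspace $V$ of dimension $r$,*
$$\#\{i:u_i\in V\setminus\operatorname{lin}f\}\le(r+1)\deg(f\cdot\Gamma).$$

*Proof.* Choose vertices $z_0,\dots,z_r$ of the Newton polytope, repetitions allowed, whose restrictions to $V$ affinely span the restriction of the polytope. The integers $f(u_i)-z_a(u_i)$ are nonnegative. For $u_i\in V\setminus\operatorname{lin}f$, they do not vanish for all $a$. Sum over $i$ and $a$. ∎

**Lemma 4.3.** *Let $c\notin S$, and let $T$ be an effective fan of dimension $r\ge1$ in $E^{S\cup c}$. Viewing $T_{e_c}/\mathbb Re_c$ as a fan in $E^S$, we have*
$$\deg T\ge\deg T^S+\deg(T_{e_c}/\mathbb Re_c).$$

*Proof.* Fix $a\in S$. Put $\beta=\max_{i\in S}x_i-x_a$ and $\beta'=\max_{i\in S\cup c}x_i-x_a$. Then $\Theta=\beta^{r-1}\cdot T$ is an effective fan curve. By (T3),
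$$\deg T\ge\deg(\beta'\cdot\Theta)=\deg(\beta\cdot\Theta)+\sum_uw(u)\,(\beta'-\beta)(u),$$
where $u$ runs over the primitive generators of the rays of $\Theta$. The first term is $\deg T^S$. The function $\beta'-\beta$ is nonnegative and equals $1$ at $e_c$. Since $\beta$ is invariant along $e_c$, the weight of the ray $e_c$ in $\Theta$ is $\deg(T_{e_c}/\mathbb Re_c)$. ∎

**Lemma 4.4.** *Let $c\notin S$, and suppose $e_c\in\pi_{S\cup c}(|Y|)$. Then there is a set $A$ of at most $m-1$ further coordinates with $e_c\in|Y^{S\cup A\cup c}|$.*

*Proof.* Start with $U=\{0,\dots,n\}$ and a point $x\in|Y^U|$ that vanishes on $S$ and has $x_c=1$. Treat each $b\notin S\cup c$ in turn. By Lemma 2.1(b), we can either replace $x_b$ by $0$ or delete $b$ from $U$, while keeping $x\in|Y^U|$. We end with $e_c\in|Y^U|$.

Take a facet of $Y^U$ containing $e_c$. The map $\pi_{S\cup c}$ has rank at least one on its span. So at most $m-1$ further coordinates make the projection injective on this facet. ∎

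*Proof of Proposition 4.1.* Put $\Lambda=\operatorname{lin}Y$. If $\dim\Lambda=m$, there is nothing to count. If $n+1\le4m^2$, apply Lemma 4.2 to $\varphi_Y$ and use Lemma 3.1. So assume $\dim\Lambda<m$ and $n+1>4m^2$.

Put $t(S)=\deg(Y^S\boxminus\Gamma^S)$. By (1), $t$ is nondecreasing in $S$.

Choose $S_0$ of size $\dim\Lambda+1\le m$ such that $\pi_{S_0}$ restricts to an isomorphism on $\Lambda$. Let $\bar u_i\in\mathbb R^{n+1}$ be the representative of $u_i+\Lambda$ that vanishes on $S_0$. Its class lies in $|Y|$ by Lemma 2.1(a). Say that $S$ *sees* $i$ if $\bar u_i$ has a nonzero coordinate in $S$. For $S\supset S_0$, this means $\pi_Su_i\notin\pi_S\Lambda$.

We enlarge $S$ step by step to the full set of coordinates, maintaining
$$\#\{i:S\text{ sees }i\}\le4m^2\,t(S).\tag{3}$$

*The initial set.* Choose coordinates $c_1,\dots,c_m\notin S_0$ greedily, so that each sees as many previously unseen indices as possible. Let $R_a$ be the set of indices first seen by $c_a$, and put $\delta=|R_m|$. Then $|R_a|\ge\delta$ for all $a$. Also, each remaining coordinate sees at most $\delta$ indices not seen by $c_1,\dots,c_m$.

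The space $\Lambda$ is the intersection of the spans of at most $m+1$ facets. Add at most $m(m+1)$ coordinates to $S_0\cup\{c_1,\dots,c_m\}$ so that the projection is injective on the sum of these spans. Call the resulting set $S_1$. Then $|S_1|\le4m^2$, and $\operatorname{lin}Y^S=\pi_S\Lambda$ for all $S\supset S_1$. In particular, $Y^{S_1}$ has positive codimension. Lemma 4.2, applied to its Chow polynomial, gives (3) for $S_1$.

*Enlarging the set.* Suppose (3) holds for some $S\supset S_1$, and let $c\notin S$. Let $I$ be the set of indices seen by $c$ but not by $S$.

**Case 1: $\bar u_{i,c}<0$ for all $i\in I$.** Put $S'=S\cup c$ and $T=Y^{S'}\boxminus\Gamma^{S'}$. For $i\in I$ set
$$q_i=\pi_{S'}(u_i)/|\bar u_{i,c}|,\qquad p_i=e_c+q_i.$$
Then $p_i\in\pi_{S'}\Lambda$, so the star of $Y^{S'}$ at $p_i$ is $Y^{S'}$ itself. The star of $\Gamma^{S'}$ at $q_i$ is the line $\mathbb Rq_i$, with weight at least the number of $j\in I$ with $q_j=q_i$. By (2),
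$$T_{e_c}\ge\sum_{i\in I}Y^{S'}\boxminus\mathbb Rq_i.$$
Each summand is invariant along $e_c=p_i-q_i$. Each is nonzero, because $q_i\notin\operatorname{lin}Y^{S'}$. Lemma 4.3 gives $t(S')-t(S)\ge|I|$, so (3) holds for $S'$.

**Case 2: $\bar u_{i,c}>0$ for some $i\in I$.** Then $e_c\in\pi_{S\cup c}(|Y|)$. Take $A$ from Lemma 4.4 and put $S'=S\cup A\cup c$. Passing from $S$ to $S'$ adds at most $m$ coordinates, hence at most $m\delta$ seen indices.

The fan $Z=(Y^{S'})_{e_c}/\mathbb Re_c$ is a nonzero variety of dimension $m-1$ in $E^{S\cup A}$. Lemma 4.3, together with (2) for the pair $(e_c,0)$, gives
$$t(S')-t(S)\ge t(S')-t(S\cup A)\ge\deg(Z\boxminus\Gamma^{S\cup A}).$$

Choose $U\subset S\cup A$ containing $S_0,c_1,\dots,c_m$, with $|U|\le3m$ and $Z^U\ne0$. The space $\operatorname{lin}Z^U$ contains $\pi_U\Lambda$ and has dimension at most $m-1$. If we pick one index from each of $R_1,\dots,R_m$, the corresponding vectors $\pi_U\bar u_i$ are in echelon form, hence independent. So there is an $a$ such that $\pi_Uu_i\notin\operatorname{lin}Z^U$ for every $i\in R_a$.

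By Lemmas 4.2 and 3.1 and by (1),
$$\delta\le|R_a|\le3m\deg(Z^U\boxminus\Gamma^U)\le3m\,\big(t(S')-t(S)\big).$$
Thus at most $3m^2(t(S')-t(S))$ indices are newly seen, and (3) holds for $S'$.

For the full set of coordinates, (3) is the proposition. ∎

## 5. Proof of Theorem A(a)

### Varieties in $\mathbb R^n$

Put $\varphi=\varphi_X$, and give $X$ the polyhedral structure of Lemma 3.1(5). The effective cycle $K_j=\varphi^{m-j}\cdot X$ assigns a weight $w(\sigma)$ to each $j$-cell $\sigma$. By Bézout's inequality and Lemma 3.1(2),
$$\deg K_j\le(kd)^{m-j}d.$$

We claim that every $(j-1)$-cell $\tau$ satisfies
$$\sum_{\sigma\supset\tau,\ \dim\sigma=j}w(\sigma)\le6m^2\,w(\tau).\tag{4}$$

Take $x$ in the relative interior of $\tau$. List each normal vector $u_{\sigma/\tau}$ exactly $w(\sigma)$ times. By balancing, we can append one vector parallel to $\tau$ so that the list has sum zero. All these vectors lie in $|X_x|$. For the resulting fan curve $\Gamma$, (T1) and Lemma 3.1 give
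$$w(\tau)=\deg(\varphi_x\cdot\Gamma)\ge\deg(X_x\boxminus\Gamma).$$

By Proposition 4.1, at most $4m^2w(\tau)$ of the listed normal vectors lie outside $\operatorname{lin}X_x$. No normal vector lies in $\operatorname{lin}\varphi_x$, so by Lemma 4.2 at most $(m+1)w(\tau)$ of them lie inside $\operatorname{lin}X_x$. This proves (4).

By (4) and descending induction, every cell has weight at least $1$. Let $W_j$ be the total weight of the $j$-cells. The minimal cells are parallel affine spaces, of dimension $l$ say. Each has degree at least $1$, so $W_l\le\deg K_l$. Every cell of dimension $j>l$ has a face of dimension $j-1$, so (4) gives $W_j\le6m^2W_{j-1}$. Therefore
$$\#\{(l+j)\text{-cells}\}\le W_{l+j}\le(6m^2)^jk^md^{m+1}.$$
This proves the bound on cells.

Finally, $|X|$ is the product of $\mathbb R^l$ and a complex of pointed polyhedra, and the latter deformation retracts onto its bounded subcomplex. Hence
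$$b_j(X)\le(6m^2)^jk^md^{m+1}.\tag{5}$$

### Varieties in $\mathbb TP^n$

The bound on $B_j$ follows from (5) and the next lemma.

**Lemma 5.1.** *For every variety $X\subset\mathbb TP^n$ of positive dimension, there is a variety $X^*\subset\mathbb R^n$ of the same dimension with $\deg X^*\le\deg X$ and $b_j(X)\le b_j(X^*)$ for all $j$.*

*Proof.* Identify $\mathbb TP^n$ with a simplex through the coordinates $e^{x_i}/\sum_je^{x_j}$. Then $X$ is compact and semialgebraic, so it is a retract of a neighbourhood.

Fix an index $i$ and a large number $M$. Put $h(x)=\max(x_i,\max_{j\ne i}x_j-M)$, and let $r(x)$ be obtained from $x$ by replacing $x_i$ with $h(x)$. The map $r$ is continuous, moves points by $O(e^{-M})$, and makes the $i$-th coordinate finite.

Let $Z\subset E^S$ be one of the pieces whose closures form $X$. Introduce a new coordinate $y$ and form the tropical modification
$$\widetilde Z=\max(y,h)\cdot(Z\times\mathbb R).$$
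The cylinder $Z\times\mathbb R$ has degree $\deg Z$, so $\deg\widetilde Z\le\deg Z$ by Bézout's inequality. The support of $\widetilde Z$ consists of the graph of $h$ and some downward rays over the corner locus of $h$.

If $i\in S$, push $\widetilde Z$ forward by forgetting $x_i$. In either case rename $y$ as $x_i$, and call the result $Z'$. It has three properties.

* $\deg Z'\le\deg Z$, by (1).
* $r(|Z|)\subset|Z'|$. For $i\in S$ this follows from Lemma 2.1(b), because $\widetilde Z$ contains no line of direction $e_i$.
* $Z'$ lies within $O(e^{-M})$ of $Z$, because $h=\max_{j\ne i}x_j-M$ on the corner locus of $h$.

Replace every piece $Z$ by $Z'$, successively for $i=0,\dots,n$. We obtain a variety $X^*\subset\mathbb R^n$ within $O(e^{-M})$ of $X$, and a continuous map $X\to X^*$ that moves points by $O(e^{-M})$. For large $M$, composing this map with the neighbourhood retraction gives a self-map of $X$ homotopic to the identity. So $H_*(X)$ injects into $H_*(X^*)$. ∎

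## 6. Constructions

**A local surgery.** Let $L$ be an $m$-dimensional tropical linear space. Call $v\in L$ a *hyperplane vertex* if $L_v$ is lattice isomorphic to the standard hyperplane in an $(m+1)$-dimensional subspace. In homogeneous coordinates $y_0,\dots,y_{m+1}$ on that subspace, $dL$ coincides near $v$ with $V(d\max_iy_i)$.

Replace it near $v$ by $V(F)$, where
$$F(y)=\max_z\big(\langle z,y\rangle+\varepsilon(d^2-\|z\|^2)\big).$$
Here $z$ runs over the vertices and the $\binom{d-1}{m+1}$ interior lattice points of the simplex $\{z\ge0,\ \sum z_i=d\}$.

We have $F=d\max_iy_i$ wherever $\max y-\min y\ge\varepsilon d^2$. So for small $\varepsilon$ the result is a variety of degree $d$ that agrees with $dL$ away from $v$. Each $z$ is the unique maximiser at $y=2\varepsilon z$. Hence the complement of $V(F)$ has $\binom{d-1}{m+1}$ bounded regions.

The boundaries of these regions are independent $m$-cycles. They remain independent in the homology of the projective closure, which has dimension $m$. Thus $h$ hyperplane vertices yield $b_m\ge h\binom{d-1}{m+1}$.

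*Proof of Theorem A(b).* Put $N=m+k+1$. Following Graham and Sloane [GS], sort the $(m+1)$-subsets of $\mathbb Z/N$ by their sum. Some class $\mathcal H$ has size at least
$$\frac1N\binom N{m+1}=\frac1{m+1}\binom{m+k}m,$$
and two distinct members of $\mathcal H$ share at most $m-1$ elements.

Put $\nu(B)=-1$ for $B\in\mathcal H$, and $\nu(B)=0$ for the other $(m+1)$-subsets. In each three-term Plücker relation, at most one term involves members of $\mathcal H$. So $\nu$ is a tropical Plücker vector.

By [S], $\nu$ defines a tropical linear space $L$ of dimension $m$. A point $x$ lies in $L$ exactly when the matroid of maximisers of $\nu(B)-\sum_{i\in B}x_i$ has no loops, and then $L_x$ is the Bergman fan of this matroid.

For $H\in\mathcal H$, take $x=-\sum_{i\in H}e_i$. The maximisers are the sets $B$ with $|B\cap H|\ge m$. They form the uniform matroid $U_{m+1,m+2}$ with one element replaced by a parallel class, namely the complement of $H$. Its Bergman fan is the standard hyperplane in the subspace where the coordinates outside $H$ agree.

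So $L$ has at least $|\mathcal H|$ hyperplane vertices, and the surgery proves (b). ∎

*Proof of Theorem A(c).* Let $T\subset\mathbb R^{a+1}$ be a trivalent tropical line. It has $a$ vertices and $a-1$ bounded edges. Surgery with $d=3$ gives a connected cubic $C$ with a small triangle around each vertex of $T$. Among the components of $C\cap T$ there are $a-1$ compact segments. Put
$$X_1=C^m,\qquad X_2=C^{j-1}\times T^{m-j+1}+e\,T^m,\qquad e=d-3^m-3^{j-1},$$
inside a coordinate subspace $\mathbb R^{m(a+1)}\subset\mathbb R^{m+k}$. Since $T^m$ is a tropical linear space, comparing recession fans shows that $X_1+X_2$ has degree $d$. Also
$$|X_1|\cap|X_2|=C^{j-1}\times(C\cap T)^{m-j+1}.$$

Choose $j-1$ triangles, and a product $Q$ of $m-j+1$ compact components of $C\cap T$. The product of the triangles with a point of $Q$ is a $(j-1)$-torus.

These tori are independent in $H_{j-1}(\overline X_1\cap\overline X_2)$, where bars denote projective closures. Indeed, take a generic point on each chosen triangle. The product of these points with $Q$ is compact and has a neighbourhood $\mathbb R^{j-1}\times Q$ in the intersection. Collapsing the complement of this neighbourhood and projecting gives a map to $S^{j-1}$ that detects the given torus and no other.

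Tori that differ only in $Q$ are homologous in both $X_1$ and $X_2$. So the kernel of
$$H_{j-1}(\overline X_1\cap\overline X_2)\to H_{j-1}(\overline X_1)\oplus H_{j-1}(\overline X_2)$$
has dimension at least $a^{j-1}((a-1)^{m-j+1}-1)$. The Mayer–Vietoris sequence gives (c). ∎

## 7. Curves

As in [Y], we may assume that all unbounded edges have the standard directions $-e_i$. To arrange this, cut each unbounded edge at a distant point. If its weighted direction is $u$, attach there the rays $-e_i$ with weights $\max_ju_j-u_i$.

The new curve has recession fan $dL_1$, and it contains all the old vertices and bounded edges. So the number of vertices, $b_1$ and $\tilde g$ do not decrease.

### The weighted genus

**Lemma 7.1.** *Let $Y$ be a fan curve, not contained in a line, whose weights sum to $s$. Then $\deg(Y\boxminus Y)\ge s-2$.*

*Proof.* Suppose first that $Y$ spans a plane $\Pi$. By (T2), $Y\boxminus Y$ is $\Pi$ weighted by the normalised area of the polygon dual to $Y$. By Pick's formula, this area is at least $s-2$.

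In general we use induction on $\deg(Y\boxminus Y)$. Suppose $Y$ is not planar, and choose non-parallel primitive ray generators $u,u'$. Detach one unit of weight from each of these two rays and translate both to the point $u+u'$. Join this point to the origin by an edge of weighted direction $u+u'$. The new curve has recession fan $Y$.

Its star $Y'$ at the origin has total weight at least $s-1$. It is not contained in a line, since $Y$ is not planar. The star $Y''$ at $u+u'$ is not contained in a line either. By (T3), (1) and (2),
$$\deg(Y\boxminus Y)\ge\deg(Y'\boxminus Y')+\deg(Y''\boxminus Y'')\ge\deg(Y'\boxminus Y')+1.$$
Induction completes the proof. ∎

*Proof of Theorem B(a).* Let $s_v\ge3$ be the sum of the weights at a vertex $v$. Lemma 3.1 gives $\deg(L_1\boxminus L_1)=n-1$. Applying (2) to the pairs $(v,v)$, we obtain
$$\sum_v(s_v-2)\le\sum_v\deg(C_v\boxminus C_v)\le\deg(C\boxminus C)=(n-1)d^2.$$
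This bounds the number of vertices.

If $C$ is connected, then $2\tilde g(C)-2=\sum_v(s_v-2)-(n+1)d$. Hence
$$\tilde g(C)\le G(d):=\frac{(n-1)d^2-(n+1)d+2}2=(n-1)g_0+(n-2)(d-1).$$
The disconnected case follows, since $G(d+d')-G(d)-G(d')=(n-1)dd'-1\ge0$.

For equality, apply the surgery of Section 6 at the $n-1$ vertices of a trivalent line. The result has $(n-1)g_0$ independent cycles and $n-2$ bounded edges of weight $d$ joining the modified neighbourhoods. ∎

### The ordinary genus

Use affine coordinates $x_1,\dots,x_n$, and call $x_1$ the *height*. View $H=H_1(C;\mathbb R)$ as the space of flows on the bounded edges. Let $P\subset H$ consist of the flows supported on horizontal edges.

For $2\le i\le n$, let $\pi_i(x)=(x_1,x_i)$. Then $C_i=\pi_{i*}C$ is a plane curve of degree $d$ with support $\pi_i(|C|)$.

On each bounded edge $\epsilon$ of $C_i$, choose a point $q_\epsilon$ that is interior to $\epsilon$ and is not the image of a vertex. If $\epsilon$ is not horizontal, choose $q_\epsilon$ so close to the upper end of $\epsilon$ that every vertex of $C$ lower than that end is lower than $q_\epsilon$. Let $N_i\subset H$ consist of the flows that vanish over all the points $q_\epsilon$.

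At most $w_\epsilon$ points of $C$ lie over $q_\epsilon$. So a flow is forced into $N_i$ by the condition $\pi_{i*}\gamma=0$ together with at most $w_\epsilon-1$ further conditions for each $\epsilon$. Therefore
$$\operatorname{codim}N_i\le\tilde g(C_i)\le g_0,\tag{6}$$
where the last inequality is part (a) for $n=2$.

Let $\gamma\in H\setminus P$. A *leading edge* of $\gamma$ is a non-horizontal edge of its support whose upper end has the greatest height among such edges. By conservation of flow, every leading edge $e$ has a *partner*. This is a leading edge $e'\ne e$ whose upper end $v'$ is joined to the upper end $v$ of $e$ by a horizontal path, possibly trivial, in the support of $\gamma$. We use three terms.

* The edge $e$ is *$i$-flat* if $\pi_i(v)$ is not a vertex of $C_i$.
* The edge $e$ is *$i$-outer* if $\pi_i(e)$ lies in an unbounded edge of $C_i$.
* The edges $e,e'$ are *$i$-merged* if $\pi_i(v)=\pi_i(v')$ and $\pi_i(e),\pi_i(e')$ leave this point in the same direction.

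Distinct edges cannot be $i$-merged for all $i$.

**Lemma 7.2.** *Let $e$ be a leading edge of $\gamma$, with partner $e'$.*

1. *If $e$ is $i$-flat, then $e,e'$ are $i$-merged.*
2. *If $\gamma\in N_i$, then $e$ is $i$-flat or $i$-outer, and $e,e'$ are $i$-merged.*

*Proof.* 1. The point $\pi_i(v)$ is interior to a non-horizontal edge of $C_i$. So the horizontal path projects to this point, and both images descend along that edge.

2. Suppose $e$ is neither flat nor outer. Then $\pi_i(e)$ descends from a vertex along a bounded edge $\epsilon$, so it passes through $q_\epsilon$. This contradicts $\gamma\in N_i$. The same argument applies to $e'$.

If $\pi_i(v)\ne\pi_i(v')$, the image of the horizontal path joins two distinct vertices of $C_i$. It then contains some $q_\epsilon$, which is again impossible. So $\pi_i(v)=\pi_i(v')$. Either both edges are flat, or both are outer and descend in the direction $(-1,0)$. In both cases they are merged. ∎

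*Proof of Theorem B(c).* We may take the given coordinate to be $x_1$. Lemma 7.2(2) implies $\bigcap_iN_i\subset P$. By (6), $\dim H/P\le(n-1)g_0$. By hypothesis, the first homology of the original curve, before its ends were changed, injects into $H/P$. ∎

*Proof of Theorem B(b).* Let $n=3$. Let $P'\subset H$ consist of the flows supported on edges along which $x_2-x_3$ is constant. The horizontal edges of this kind are all parallel, so $P\cap P'=0$.

We claim that no edge is a leading edge for elements of two of the three spaces $N_2,N_3,P'$.

Suppose that $e$ leads both $\gamma_2\in N_2$ and $\gamma_3\in N_3$. If $e$ were $2$-flat, Lemma 7.2 would make it both $2$-merged and $3$-merged with its partner in $\gamma_3$, which is impossible. Symmetrically, $e$ is not $3$-flat. So $e$ is both $2$-outer and $3$-outer. The lower end of $e$ then projects to an interior point of an edge of direction $(-1,0)$ in both $C_2$ and $C_3$. All edges at that end are therefore parallel to $e_1$. This is impossible at a vertex.

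Suppose next that $e$ leads an element of $P'$. Then $e$ and its partner lie in one plane $x_2-x_3=\text{const}$, on which $\pi_2$ and $\pi_3$ are injective. So they are not $i$-merged, and $e$ is not $i$-flat. Moreover, $e$ lies on a circuit in this plane. That circuit projects to a circuit of $C_i$, so $e$ is not $i$-outer. By Lemma 7.2(2), $e$ leads no element of $N_i$. The claim follows.

Consequently, the images of $N_2$, $N_3$ and $P'$ in $H/P$ are linearly independent. Indeed, in a nontrivial relation, a leading edge of greatest height could not cancel. Put $g=\dim H$, $p=\dim P$ and $p'=\dim P'$. By (6),
$$2(g-g_0-p)+p'\le g-p,\qquad\text{that is,}\qquad g\le2g_0+p-p'.$$

Exchanging the pairs of homogeneous coordinates $(x_0,x_1)$ and $(x_2,x_3)$ preserves the degree and the standard directions, and it exchanges $P$ with $P'$. So also $g\le2g_0+p'-p$. Adding the two inequalities gives
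$$g\le2g_0=(d-1)(d-2).$$
The curves of [BBL] attain this value, as do the extremal curves of part (a). ∎
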